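\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{keypoint}{Key point}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\renewcommand{\thepart}{\Roman{part}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\prdiv}{div}
\newcommand{\QQ}{\mathbf{Q}}
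\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rto}{\dashrightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The relative minimal model program for Noetherian $\mathbf{Q}$-schemes]
{The relative minimal model program for arbitrary Noetherian schemes in equal characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the minimal model program with scaling exists and ends with a good minimal model or a Mori fibration for every projective morphism of Noetherian $\QQ$-schemes whose singularities are log canonical after completion. The base need not be excellent or have a dualizing complex. For klt pairs with an ample part in the boundary, we show over the same bases that every minimal model program terminates, without scaling. Both results pass to algebraic spaces, formal schemes, and analytic spaces. The main tool realizes a minimal model program over a complete local ring as a transverse slice of one over the local ring of a variety.
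\end{abstract}

\maketitle

\section{Introduction}

Lyu and Murayama \cite[Theorem A]{LM} extended the minimal model program (MMP) with scaling of \cite{BCHM} to excellent schemes and algebraic spaces over $\QQ$ that have dualizing complexes, and from there to formal schemes and analytic spaces. Their theorem concerns $\QQ$-factorial klt pairs $(X,\Delta)$. The program is directed by an ample divisor. It is shown to stop if $cK_X+\Delta$ is relatively big for some $c\le1$, or if $K_X+\Delta$ is not relatively pseudoeffective.

More has since been proved for complex varieties. Log canonical (lc) pairs have good minimal models or Mori fibrations \cite{OAI,HJL}, and every MMP terminates when the boundary contains an ample divisor \cite{Has,HH}.

In this paper we allow any Noetherian $\QQ$-scheme as a base, and in the big klt case we dispense with scaling. Let $\pi\colon X\to Z$ be projective. We call $D\in\Pic(X)_\QQ$ \emph{formally lc} if, for each $z\in Z$, its base change to $\hat\cO_{Z,z}$ is the log canonical class of an lc pair. \emph{Formally klt} is defined likewise. For example, $K_X+\Delta$ is formally lc if $Z$ has a dualizing complex, $(X,\Delta)$ is lc, and the local rings of $X$ have normal completions (Example \ref{ex:formal}).

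\begin{alphthm}[The relative MMP with scaling over a Noetherian base]\label{thm:A}
Let $\pi\colon X\to Z$ be a projective morphism of Noetherian $\QQ$-schemes with $X$ integral. Let $D$ be formally lc and let $A$ be $\pi$-ample. Then there is a finite $D$-MMP
\[
X=X_0\rto X_1\rto\cdots\rto X_m
\]
over $Z$ with the following properties. Each $D_i$ is formally lc, and formally klt if $D$ is. The numbers $\lambda_i=\inf\{t\ge0\mid D_i+tA_i\text{ is nef over }Z\}$ are rational and strictly decreasing. The class $D_i+\lambda_iA_i$ is semi-ample over $Z$, and for $i<m$ it defines the contraction in the step $X_i\rto X_{i+1}$. Moreover:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $D$ is $\pi$-pseudoeffective, then $\lambda_m=0$, so $D_m$ is semi-ample over $Z$.
\item Otherwise $D_m+\lambda_mA_m$ defines a Mori fibration, that is, a non-birational contraction for which $-D_m$ is relatively ample.
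\end{enumerate}
\end{alphthm}

In particular, $\bigoplus_l\pi_*\cO_X(leD)$ is of finite type for sufficiently divisible $e$, and $D$ is $\pi$-semi-ample whenever it is $\pi$-nef.

\begin{alphthm}[Termination without scaling]\label{thm:B}
Let $\pi\colon X\to Z$ be a projective morphism of Noetherian $\QQ$-schemes with $X$ integral. Suppose that $D-A$ is formally klt for some $\pi$-ample $A\in\Pic(X)_\QQ$. Then every $D$-MMP over $Z$ is finite.
\end{alphthm}

A step may contract an extremal face of any dimension (Definition \ref{def:step}), and neither theorem assumes $\QQ$-factoriality.

\begin{alphcor}[Other categories]\label{cor:C}
Let $\pi\colon X\to Z$ be a locally projective morphism in one of the categories of \cite[Theorem A]{LM}: algebraic spaces, formal schemes, semianalytic germs of complex spaces, or Berkovich, rigid, or adic spaces. Let $X$ be normal and integral, and let $(X,\Delta)$ be an lc $\QQ$-pair.
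\begin{enumerate}[label=\textup{(\arabic*)}]
\item The MMP with scaling of any $\pi$-ample $A$ exists. Over each affinoid subdomain of $Z$ it ends with a good minimal model or a Mori fibration.
\item Suppose that $(X,\Delta)$ is klt and that, for some rational $c\le1$, the divisor $cK_X+\Delta$ is $\QQ$-Cartier and big over an affinoid subdomain $U$. Then in any $(K_X+\Delta)$-MMP, all but finitely many steps are isomorphisms over $U$.
\end{enumerate}
For arbitrary Noetherian algebraic spaces and formal schemes over $\QQ$, the same two conclusions hold for a class $D$ that satisfies the hypothesis of Theorem \ref{thm:A}, respectively Theorem \ref{thm:B}, over each affine chart.
\end{alphcor}

The closest earlier results without excellence are the Basepoint-free and Contraction theorems of \cite[\S28]{LM}, for bases with geometrically normal formal fibers. We take from there the idea of placing the hypotheses on completions. For complex analytic spaces, Corollary \ref{cor:C}(1) also follows by combining Enokizono--Hashizume \cite{EH} with \cite{OAI}. Theorem \ref{thm:B} is due to Hashizume \cite{Has} for projective complex varieties, and to Hu--Huang \cite{HH} over quasi-projective complex bases, where it holds for lc pairs too.

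One would like every MMP for a formally lc class to terminate. That statement contains the termination conjecture for projective varieties, and we do not prove it. Nor do we prove the lc version of Theorem \ref{thm:B}.

\subsection{Key points in the proofs}

\begin{keypoint}
Over a complete local ring, the MMP is a slice of an algebraic MMP.
\end{keypoint}

By Popescu's theorem, a log regular pair over $T=\Spec k[[x_1,\ldots,x_d]]$ is pulled back from a log smooth pair over a smooth variety $S$. The map $T\to S$ need not be flat, so section rings have no formal reason to commute with this base change. Theorem \ref{thm:transverse} shows that the models in any klt MMP do commute with it. For a single step we adapt the argument for families in \cite[Theorem 4.1]{dFH} and \cite[\S3]{HMX}. To reach arbitrary programs we pass to terminal models with decreasing boundaries, as in \cite{AHK}.

\begin{keypoint}
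Noetherianity suffices to pass from local rings to the whole base.
\end{keypoint}

Without excellence, resolutions may not exist and normal loci may not be open. We spread out flips with Brodmann's theorem on the associated primes of powers of an ideal. We spread out termination with Hilbert schemes of curves of bounded degree.

\begin{keypoint}
Termination has to be proved over the local ring of a variety.
\end{keypoint}

An infinite MMP over $\cO_{S,s}$ need not be defined over any one neighborhood of $s$, so the theorems of \cite{Has,HH} do not apply to it. In \S\ref{sec:germ} we give a local version of Hashizume's proof.

\subsection*{Outline}
Part \ref{part:prelim} contains definitions and the quoted results on varieties. Part \ref{part:alg} proves the transversality theorem. Theorems \ref{thm:A} and \ref{thm:B} are proved in Parts \ref{part:A} and \ref{part:B}, and Corollary \ref{cor:C} in Part \ref{part:C}.

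\section*{Notation and conventions}

All schemes are Noetherian $\QQ$-schemes, and all divisors have rational coefficients. \emph{Projective} means proper with a relatively ample invertible sheaf. Positivity is relative to the base, and bigness is tested over the generic point of the image. Canonical divisors come from a dualizing complex on the base, and $a(F,X,\Delta)$ denotes the discrepancy. Pushforwards of a divisor often keep its name.

A \emph{contraction} is a projective morphism $f\colon X\to Y$ with $f_*\cO_X=\cO_Y$. A birational map of normal schemes is \emph{contracting} if its inverse contracts no divisor. A contracting map $\psi\colon X\rto X'$ is \emph{$L$-non-positive} if $\psi_*L$ is $\QQ$-Cartier and $p^*L-q^*\psi_*L\ge0$, where $p,q$ are the projections from the normalized graph. Then $L$ and $\psi_*L$ have the same section ring. If also $\psi_*L$ is ample, $X'$ is the $\Proj$ of this ring, the \emph{ample model} of $L$.

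The letter $R$ denotes a complete local ring with algebraically closed residue field $k$. It is a quotient of some $k[[x_1,\ldots,x_d]]$.

\section*{Where assumptions are used}

Characteristic zero is needed for resolution over complete local rings \cite{Tem} and for the results of \S\ref{sec:var}. The recent preprints \cite{OAI,HJL,HH} are logical inputs only through Theorem \ref{thm:input}. That theorem is used for Theorem \ref{thm:A} and Corollary \ref{cor:C}(1). Theorem \ref{thm:B} and Corollary \ref{cor:C}(2) do not depend on it.

\part{Preliminaries}\label{part:prelim}

\section{Formally log canonical classes and steps}

\begin{definition}[cf.\ {\cite[\S28]{LM}}]
Let $\pi\colon X\to Z$ be projective, and put $\hat X_z=X\times_Z\Spec\hat\cO_{Z,z}$. A class $D\in\Pic(X)_\QQ$ is \emph{formally lc} (resp.\ \emph{formally klt}) if, for every $z\in Z$, the scheme $\hat X_z$ is normal and the pullback of $D$ is the class of $K_{\hat X_z}+\Delta_z$ for some lc (resp.\ klt) pair $(\hat X_z,\Delta_z)$.
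\end{definition}

By faithful flatness, $X$ is then normal.

\begin{example}\label{ex:formal}
Let $Z$ have a dualizing complex.
\begin{enumerate}
\item If $Z$ is quasi-excellent and $(X,\Delta)$ is lc or klt, then $K_X+\Delta$ is formally so, because $\hat X_z\to X$ is regular.
\item The same holds for any $Z$ if $X$ is regular and $\Delta$ has simple normal crossings (snc) support. Indeed, the completed local rings of $\hat X_z$ at closed points are completed local rings of $X$.
\item Suppose that the local rings of $X$ have normal completions, so that each $\hat X_z$ is normal. Suppose that $a(F,X,\Delta)\ge-1$ for every regular codimension one point $F$ on a birational $X$-scheme of finite type. Then $K_X+\Delta$ is formally lc. Otherwise some divisor centered at a closed point of some $\hat X_z$ has discrepancy less than $-1$. It is extracted by finitely many blowups with centers in the closed fiber \cite[Lemma 2.22]{Kol}. These descend to $X\times_Z\Spec\cO_{Z,z}$, with the same completed local rings along that fiber, a contradiction.
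\end{enumerate}
\end{example}

Replacing $Z$ by the Stein factorization of $\pi$ only splits $\hat X_z$ into its components. So we assume that $\pi_*\cO_X=\cO_Z$. Let $R_z$ be the completed strict henselization of $\hat\cO_{Z,z}$. It is faithfully flat over $\cO_{Z,z}$ and regular over $\hat\cO_{Z,z}$. If $D$ is formally lc or klt, then $X_{R_z}$ is integral and carries a pair of the same kind with class $D$.

\begin{definition}\label{def:step}
A \emph{$D$-step} is a diagram $X\xrightarrow{f}Y\xleftarrow{f^+}X^+$ of birational morphisms of normal integral projective $Z$-schemes such that $f$ is not an isomorphism, $f^+$ is small, $-D$ is $f$-ample, and the pushforward $D^+$ is $\QQ$-Cartier and $f^+$-ample. It is \emph{extremal} if $f$ contracts one extremal ray. A \emph{$D$-MMP} is a sequence of steps.
\end{definition}

\begin{lemma}[cf.\ {\cite[Lemma 3.38]{KM}}]\label{lem:neg}
Let $Z$ be excellent. Consider a diagram as in Definition \ref{def:step}, but assume only that $X\rto X^+$ is contracting, instead of assuming that $f^+$ is small. Then $f^+$ is small. On the normalized graph, $E=p^*D-q^*D^+$ is effective, and its support is the preimage of the locus in $Y$ over which $f$ is not an isomorphism.
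\end{lemma}

\begin{proof}
The divisor $-E$ is ample over $Y$ and $q_*E=0$, so $E\ge0$ by the negativity lemma. Every positive-dimensional fiber over $Y$ lies in $\Supp E$. Since $q_*E=0$, the morphism $f^+$ has no exceptional divisor. Where $f$ is an isomorphism, $D^+$ is then a pullback from $Y$. So there $f^+$ is an isomorphism and $E=0$.
\end{proof}

\section{Results for varieties}\label{sec:var}

Let $k$ be algebraically closed of characteristic zero. Results over the complex numbers apply by the Lefschetz principle. Let $O=\cO_{S,s}$, where $s$ is a closed point of a smooth $k$-variety $S$. A \emph{variety over $O$} is a normal integral projective $O$-scheme. The Cone, Contraction, and Basepoint-free theorems, flips, and termination with scaling for big boundaries hold for klt pairs over $O$ and over $R$ \cite{BCHM,LM}. We need four more results.

\begin{theorem}[{\cite{OAI}, \cite[Theorem 1.1]{HJL}, \cite[Corollary 1.2]{HH}}]\label{thm:input}
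Let $(Y,\Delta)$ be an lc pair projective over a normal quasi-projective variety. Its MMP with scaling of an ample divisor terminates. If $K_Y+\Delta$ is nef, it is semi-ample.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{Kaw}}]\label{thm:length}
Let $(Y,B)$ be a klt pair over $O$ whose closed fiber has dimension $d$. Let $f$ be a non-finite morphism from $Y$ to a projective $O$-scheme, with $-(K_Y+B)$ $f$-ample. Then $f$ contracts a curve $C$ in the closed fiber with $-(K_Y+B)\cdot C\le2d$.
\end{theorem}

Kawamata covers each component $E$ of the exceptional locus by contracted curves of degree at most $2(\dim E-\dim f(E))$. The form above follows by specialization.

\begin{theorem}[{\cite[Corollary 1.4]{XZ}}]\label{thm:index}
Let $y$ be a closed point of an $n$-dimensional klt variety. Suppose that $A(v)^n\vol(v)\ge c>0$ for all valuations $v$ centered at $y$ with finite log discrepancy $A(v)$. Then every $\QQ$-Cartier Weil divisor has Cartier index at most $n^n/c$ at $y$.
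\end{theorem}

\begin{theorem}[{\cite[Theorems 0.2 and 3.1]{Amb}}]\label{thm:ambro}
Let $f\colon Y\to Y'$ be a contraction of $\QQ$-factorial varieties with $-K_Y$ $f$-ample, and let $G\ge0$ be a divisor on $Y'$. If $(Y,f^*G)$ is klt, then so is $(Y',G)$.
\end{theorem}

Here the canonical bundle formula gives, locally on $Y'$, a generalized klt structure whose boundary contains $G$. The remaining boundary and the nef part can be dropped because $Y'$ is $\QQ$-factorial.

\begin{definition}
Let $L_t=D+tH$ be classes on a normal scheme $X$. A \emph{chamber decomposition} for $L_t$ consists of rational numbers $0\le t_0<\cdots<t_m$, with $t_{m+1}=\infty$, and contracting birational maps $\phi_j\colon X\rto X_j$ to projective models, for $0\le j\le m$, such that:
\begin{enumerate}
\item For rational $t\in[t_j,t_{j+1}]$, the map $\phi_j$ is $L_t$-non-positive and $\phi_{j*}L_t$ is semi-ample. This class is ample if $t_j<t<t_{j+1}$.
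\item Either $t_0=0$ or $L_{t_0}$ is not big.
\end{enumerate}
\end{definition}

\begin{corollary}\label{cor:chambervar}
Let $(W,\Delta)$ be a log smooth lc pair over $O$. Let $g\colon W\to\PP^N_O$ be generically finite onto its image, and let $H$ be a positive multiple of $g^*\cO(1)$. Then $L_t=K_W+\Delta+tH$ has a chamber decomposition.
\end{corollary}

\begin{proof}
Spread the data out over an affine neighborhood $S$ of $s$. By Theorem \ref{thm:input}, the pair has an lc model $W_0$ over $\PP^N_S$. The map $W\rto W_0$ is $L_t$-non-positive for all $t$, and there is $c$ such that $L_t$ is ample on $W_0$ for $t\ge c$.

Run the $L_0$-MMP on $W_0$ with scaling of $L_c$. It terminates by Theorem \ref{thm:input}. Since $L_0+uL_c=(1+u)L_{uc/(1+u)}$, we obtain a cover of some $[t_0,\infty)$ by finitely many closed intervals of positive length with rational endpoints. For each interval, one model in the program is $L_t$-non-positive with $L_t$ nef. Either $t_0=0$, or $L_{t_0}$ is trivial on the fibers of a Mori fibration.

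These nef classes are log canonical classes of lc pairs, so they are semi-ample. In the interior of an interval they are big and vanish on the same curves. Hence they define a single birational contraction, and the classes at the endpoints descend along it. The targets, localized at $s$, are the required models.
\end{proof}

\part{Algebraization over complete local rings}\label{part:alg}

\section{Transverse birational maps}

\begin{setup}\label{setup}
Let $h_1,\ldots,h_r$ be part of a regular system of parameters of $\hat O$. Put $T_j=\Spec\hat O/(h_1,\ldots,h_j)$ for $0\le j\le r$, and $T=T_r$. For an $O$-scheme $Y$, write $Y^{(j)}=Y\times_OT_j$ and $Y_T=Y^{(r)}$. The empty set has dimension $-\infty$.
\end{setup}

Let $Y$ be projective over $O$. All $Y^{(j)}$ have the same closed fiber, and every nonempty closed subset meets it. Hence they are connected if this fiber is, and $\dim Y^{(j)}\ge\dim Y^{(j-1)}-1$. If $Y$ is integral, each component of $Y^{(j)}$ has dimension at least $\dim Y-j$. All these schemes are excellent, so the usual dimension formulas hold.

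We will use adjunction in the following form. Let $(Y,\Theta)$ be a pair of dimension $n$ over $O$. Suppose that $Y^{(j)}$ is normal, integral, of dimension $n-j$, and not contained in the support of $\Theta$. Then $Y^{(0)}$ is regular at the points of codimension at most one in $Y^{(j)}$. So $\Theta$ restricts to an effective divisor $\Theta^{(j)}$, and
\begin{equation}\label{eq:adj}
(K_Y+\Theta)|_{Y^{(j)}}=K_{Y^{(j)}}+\Theta^{(j)}.
\end{equation}
The identification comes from trivializing the normal bundle by $h_1,\ldots,h_j$. It is therefore the same for two birational models on any open set they share.

\begin{definition}
Let $W$ be a variety over $O$ with connected closed fiber, and let $\Sigma$ be a reduced divisor. The pair $(W,\Sigma)$ is \emph{$T$-smooth} if, at every closed point, $W^{(0)}$ is regular and has a regular system of parameters containing $h_1,\ldots,h_r$ and, in addition, local equations of the components of $\Sigma$ through that point.
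\end{definition}

This condition is preserved by passing to an \'etale neighborhood of $s$ and by blowing up strata of $\Sigma$. It is also preserved by adding a general member of a finite-dimensional basepoint-free linear system. For the latter, apply the Bertini theorem \cite[Theorem 10.1 and Remark 10.2]{LM} on $W_T$.

\begin{lemma}\label{lem:popescu}
Let $V$ be a connected regular scheme, projective over $T=\Spec k[[x_1,\ldots,x_d]]$, with an snc divisor $\Sigma_V$. Then $T$ fits into Setup \ref{setup} in such a way that $(V,\Sigma_V)$ is the restriction of a $T$-smooth pair $(W,\Sigma)$. Finitely many given invertible sheaves on $V$, and morphisms from $V$ to projective spaces over $T$, can be required to extend to $W$.
\end{lemma}

\begin{proof}
By \cite{Pop}, the ring $k[[x]]$ is a filtered colimit of smooth $k[x]$-algebras. Embed $V$ in $\PP^N_T$, say with codimension $c$. On a finite affine cover it is cut out by $c$ equations. These equations, the components of $\Sigma_V$ with their local equations, and the other data all descend to the spectrum $S$ of one of the smooth algebras.

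Let $s$ be the image of the closed point of $T$, and let $W$ be the resulting $O$-scheme. The map $\hat O\to k[[x]]$ is a surjection of regular local rings. Its kernel is therefore generated by part $h_1,\ldots,h_r$ of a regular system of parameters.

Take a closed point lying on $e$ components of $\Sigma_V$. The $h_i$, the equations of $W$, and the equations of these components are $r+c+e$ elements of a regular local ring of $\PP^N_{\hat O}$. They define a regular quotient of codimension $r+c+e$. Hence they are part of a regular system of parameters.
\end{proof}

\begin{definition}
Let $\psi\colon Y\rto Y'$ be a contracting birational map of $n$-dimensional varieties over $O$. Let $U_\psi\subseteq Y'$ be the largest open set on which $\psi^{-1}$ is an open immersion. We call $\psi$ \emph{transverse} if $\dim(Y'\setminus U_\psi)_T\le n-r-2$.
\end{definition}

\begin{lemma}\label{lem:restrict}
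In this situation, suppose that $Y_T$ is irreducible of dimension $n-r$.
\begin{enumerate}
\item The map $\psi$ is transverse if and only if $Y'_T$ is irreducible of dimension $n-r$ and $(U_\psi)_T$ contains its points of codimension at most one. In particular, compositions of transverse maps are transverse.
\item If $\psi$ is a morphism, it is transverse.
\item Let $\psi$ be transverse and $Y_T$ normal. Let $X'$ be the normalization of $(Y'_T)_{\mathrm{red}}$. Then $X'=Y'_T$ if $Y'$ is Cohen--Macaulay. The induced birational map $\psi_T\colon Y_T\rto X'$ is contracting. If $L$ and $\psi_*L$ are $\QQ$-Cartier, then $\psi_{T*}(L|_{Y_T})=(\psi_*L)|_{X'}$. If $\psi$ is $L$-non-positive, then $\psi_T$ is $L|_{Y_T}$-non-positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every component of $Y'_T$ has dimension at least $n-r$, and $(U_\psi)_T$ is an open subscheme of $Y_T$.

(ii) The map $Y_T\to Y'_T$ is surjective and $\dim Y'_T\ge n-r$, so it is generically finite. Its fibers over $(Y'\setminus U_\psi)_T$ have positive dimension by Zariski's main theorem. Their union has dimension at most $n-r-1$, which gives the bound.

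(iii) By (i), the scheme $Y'_T$ is regular in codimension one and $\psi_T$ is contracting. If $Y'$ is Cohen--Macaulay, so is $Y'_T$, and Serre's criterion applies.

Let $\Gamma$ be the normalized graph of $\psi$, and let $\Gamma'$ be the normalized closure of $(U_\psi)_T$ in $\Gamma_T$. The $\QQ$-Cartier divisor $p^*L-q^*\psi_*L$ is supported outside $U_\psi$. Its restriction to $\Gamma'$ is thus defined and exceptional over $X'$. The restriction is effective if the divisor is. This proves the last two assertions.
\end{proof}

\section{Transversality of the minimal model program}

\begin{theorem}\label{thm:transverse}
Let $(W,\Sigma)$ be $T$-smooth, and let $\Delta$ be supported on $\Sigma$ with coefficients in $[0,1)$. In every $(K_W+\Delta)$-MMP $W=W_0\rto W_1\rto\cdots$ over $O$, the maps $W\rto W_i$ and $W_i\rto W_{i+1}$ are transverse.
\end{theorem}

We first treat steps that contract no component of the boundary.

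\begin{definition}
An $n$-dimensional klt pair $(Y,\Theta)$ over $O$ is \emph{admissible} if the following hold for $0\le j\le r$.
\begin{enumerate}[label=(\alph*)]
\item $Y^{(j)}$ is normal and integral of dimension $n-j$. For each component $G$ of $\Theta$, the scheme $G^{(j)}$ is irreducible of dimension $n-j-1$.
\item Every exceptional divisor over $(Y^{(j)},\Theta^{(j)})$ has discrepancy at least $0$.
\item If $j\ge1$, every divisor over $(Y^{(j-1)},\Theta^{(j-1)}+Y^{(j)})$ other than $Y^{(j)}$ has discrepancy greater than $-1$.
\end{enumerate}
\end{definition}

If $Y$ is $\QQ$-factorial, admissibility is preserved by decreasing $\Theta$.

\begin{lemma}[cf.\ {\cite[Theorem 4.1]{dFH}}]\label{lem:admissible}
Let $(Y,\Theta)$ be admissible. Let $Y\rto Y'$ be a $(K_Y+\Theta)$-step that contracts no component of $\Theta$. Then the step is transverse, and $(Y',\Theta')$ is admissible.
\end{lemma}

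\begin{proof}
Let $f$ be the contraction in the step. Let $U$ be the complement of its exceptional locus, viewed as an open set of both $Y$ and $Y'$. Since $(Y',\Theta')$ is klt, $Y'$ is Cohen--Macaulay. We begin with two observations.

\smallskip
(A) \emph{If $Y'^{(j)}$ is normal, integral, and meets $U$, then
\[
a(F,Y^{(j)},\Theta^{(j)})\le a(F,Y'^{(j)},\Theta'^{(j)})
\]
for every divisor $F$. The inequality is strict if the center of $F$ lies outside $U$.}

Indeed, by \eqref{eq:adj} the difference is the order along $F$ of the pullback of the divisor $E$ of Lemma \ref{lem:neg}.

\smallskip
(B) \emph{If $Y^{(j)}$ meets $U$, then so does $G^{(j)}$ for each component $G$ of $\Theta$.}

Otherwise $G^{(j)}$ is an irreducible component of $(Y\setminus U)^{(j)}$. This set is a union of connected positive-dimensional fibers, so the image of $G^{(j)}$ has dimension less than $n-j-1$. That image is $f(G)^{(j)}$. Hence $\dim f(G)<n-1$, contrary to the hypothesis.

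\smallskip
We now prove by induction on $j$ that
\begin{equation}\label{eq:codim}
\dim(Y'\setminus U)^{(j)}\le n-j-2.
\end{equation}
For $j=0$ this holds because the second morphism in the step is small. Assume it for $j-1$. By Lemma \ref{lem:restrict} applied to $T_{j-1}$, the scheme $Y'^{(j-1)}$ is normal and integral, and it is Cohen--Macaulay. Every component of its Cartier divisor $Y'^{(j)}$ meets $U$. So $Y'^{(j)}$ is integral and Cohen--Macaulay, and is the birational transform of $Y^{(j)}$.

Add the divisor of $h_j$ to both boundaries in (A) at level $j-1$. This gives condition (c) at level $j$ for $Y'$. The reduced boundary of an excellent plt surface pair is regular \cite[Theorem 2.31]{Kol}. Thus $Y'^{(j)}$ is regular in codimension one, and hence normal.

Suppose that a prime divisor $F$ of $Y'^{(j)}$ lies outside $U$. By (A),
\[
a(F,Y^{(j)},\Theta^{(j)})<a(F,Y'^{(j)},\Theta'^{(j)})\le0.
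\]
By (a) and (b), $F$ is the support of $G^{(j)}$ for a component $G$ of $\Theta$. This contradicts (B), and \eqref{eq:codim} follows. The case $j=r$ is transversality.

It remains to check admissibility. If $G'$ is the transform of a component $G$ of $\Theta$, every component of $G'^{(j)}$ meets $U$ by \eqref{eq:codim}. So $G'^{(j)}$ is irreducible of dimension $n-j-1$, which completes (a). By (A), a divisor of negative discrepancy over $(Y'^{(j)},\Theta'^{(j)})$ is one of the $G^{(j)}$. By (B) it is not exceptional. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transverse}]
For a birational model $Y$ of $W$, put
\[
\Theta_i(Y)=\sum_{G\subseteq Y}\max\{0,-a(G,W_i,\Delta_i)\}\,G.
\]
By blowing up strata we find $W'\to W$ such that the components of $\Theta_0(W')$ are disjoint \cite[Proposition 2.36]{KM}. Transversality can be checked after passing to an \'etale neighborhood of $s$. We may therefore assume that each of these components has a connected closed fiber. Its restrictions to the $T_j$ are then regular and connected, hence irreducible. So $(W',\Theta_0(W'))$ is admissible.

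We claim that for each $i$ there is a $\QQ$-factorial $Y$ such that $W'\rto Y$ is transverse, $Y\to W_i$ is a morphism, and $(Y,\Theta_i(Y))$ is admissible. For $i=0$ take $Y=W'$.

Suppose $Y$ works for $i$, and write the next step as $W_i\to Z_i\leftarrow W_{i+1}$. Put $\Theta=\Theta_{i+1}(Y)$. Since $\Theta\le\Theta_i(Y)$, the pair $(Y,\Theta)$ is admissible. Let $p$ and $q$ be the maps from a common resolution to $Y$ and $W_{i+1}$, and set
\[
E=p^*(K_Y+\Theta)-q^*(K_{W_{i+1}}+\Delta_{i+1}).
\]
Then $p_*E\ge0$ by the definition of $\Theta$, and $-E$ is $p$-nef. So $E\ge0$. Also $q_*E=0$, because every divisor of $W_{i+1}$ appears on $Y$. Thus $W_{i+1}$ is the ample model of $K_Y+\Theta$ over $Z_i$.

Run a $(K_Y+\Theta)$-MMP with scaling over $Z_i$. As $Y\to Z_i$ is birational, it ends with a $\QQ$-factorial $Y'$ that maps crepantly to $W_{i+1}$. A divisor $G$ contracted along the way satisfies
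\[
\min\{0,a(G,W_{i+1},\Delta_{i+1})\}=a(G,Y,\Theta)<a(G,W_{i+1},\Delta_{i+1}).
\]
So the right side is positive, and $G$ is not a component of $\Theta$. Lemma \ref{lem:admissible} applies to every step, and $Y'$ works for $i+1$. This proves the claim.

By Lemma \ref{lem:restrict}, the map $W'\rto W_i$ is transverse. The open set of $W_i$ that embeds in $W'$ meets no exceptional divisor of $W'\to W$, since $W\rto W_i$ is contracting. It therefore embeds in $W$, and $W\rto W_i$ is transverse.

Finally, consider the open set where $W_{i+1}\rto W$ is an open immersion. Over it, the sum of the effective divisors that Lemma \ref{lem:neg} attaches to the first $i+1$ steps vanishes. So each of them vanishes, and $W_{i+1}\rto W_i$ is an open immersion there. Hence $W_i\rto W_{i+1}$ is transverse.
\end{proof}

\part{The relative MMP with scaling}\label{part:A}

\section{Chambers over complete local rings}

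\begin{proposition}\label{prop:chamber}
Let $(X,\Delta)$ be an integral lc pair, projective over $R$. Put $D=K_X+\Delta$, and let $A$ be ample. Then $D+tA$ has a chamber decomposition.
\end{proposition}

\begin{proof}
View $X$ as projective over $T=\Spec k[[x]]$. Take a projective log resolution $p\colon V\to X$. Let $\Delta_V$ be the sum of $p_*^{-1}\Delta$ and the reduced exceptional divisor. Then $K_V+\Delta_V-p^*D$ is effective and exceptional.

Apply Lemma \ref{lem:popescu} to $(V,\Supp\Delta_V)$ and to the morphism defined by a very ample multiple of $A$. We obtain $(W,\Delta_W)$ and a class $H$ restricting to $p^*A$. The extended morphism is quasi-finite at the image of the generic point of $V$, so it is generically finite. By Corollary \ref{cor:chambervar}, the classes $L_t=K_W+\Delta_W+tH$ have a chamber decomposition, with models $Y_j$.

Each $W\rto Y_j$ is transverse. To see this, fix a rational $t\in(t_j,t_{j+1})$. Choose a general $H'\sim_\QQ tH$ with small coefficients, so that the support of $\Delta_W+H'$ is $T$-smooth. By Theorem \ref{thm:input}, a finite $\QQ$-factorial MMP for $(W,\Delta_W+H')$ ends with a model that maps birationally onto $Y_j$. For small $\eps>0$, the same steps form an MMP for the klt boundary $(1-\eps)(\Delta_W+H')$. Now apply Theorem \ref{thm:transverse} and Lemma \ref{lem:restrict}(i),(ii).

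Let $X_j$ be the normalization of $(Y_j)_{T,\mathrm{red}}$. By Lemma \ref{lem:restrict}(iii), the maps $V\rto X_j$ satisfy condition (i) of a chamber decomposition for $L_t|_V$. If $t_0>0$, all fibers of the contraction of $Y_0$ defined by $L_{t_0}$ have positive dimension. The same is then true over $T$, so $L_{t_0}|_V$ is not big.

It remains to pass from $V$ to $X$. The classes $L_t|_V$ and $D+tA$ have the same section ring. Fix $t$ in the interior of the $j$-th interval. Let $M$ be the ample pushforward of $L_t|_V$ to $X_j$, and let $q$ be the map to $X_j$ from a common resolution.

Suppose that a prime divisor $P$ on this resolution is exceptional over $X$ but not over $X_j$. Then $q_*\cO(P)\ne\cO_{X_j}$. For large divisible $l$, the divisor $lq^*M+P$ therefore has more sections than $lq^*M$. But it is bounded by the pullback of $l(D+tA)$ plus an effective divisor exceptional over $X$, so it has no more sections. This contradiction shows that $X\rto X_j$ is contracting.

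For $t\in[t_j,t_{j+1}]$, consider the difference between the pullbacks of $D+tA$ and of its pushforward to $X_j$. It is anti-nef over $X$ and has effective pushforward to $X$. By the negativity lemma it is effective, so $X\rto X_j$ is $(D+tA)$-non-positive.
\end{proof}

\section{Existence and termination (Proof of Theorem A)}

In this section $Z$ is any Noetherian $\QQ$-scheme and $D$ is formally lc. Global generation descends along $\cO_{Z,z}\to R_z$, and $\pi$ is closed. Hence a class that is semi-ample over $R_z$ is semi-ample over a neighborhood of $z$.

\begin{proposition}\label{prop:rational}
If $H$ is ample, then $\lambda=\inf\{t\ge0\mid D+tH\text{ is nef}\}$ is rational and $D+\lambda H$ is semi-ample.
\end{proposition}

\begin{proof}
Let $\lambda_z$ be the same threshold over $R_z$, and take a chamber decomposition there. The class $D+tH$ is ample for $t>\lambda_z$. So $t_j\le\lambda_z<t_{j+1}$ for some $j$, and the model of that chamber is $X_{R_z}$ itself. Hence $\lambda_z=t_j$, and $D+\lambda_zH$ is semi-ample over a neighborhood of $z$. Finitely many such neighborhoods cover $Z$, and $\lambda$ is the largest of the corresponding $\lambda_z$.
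\end{proof}

\begin{proposition}\label{prop:flip}
Let $f\colon X\to Y$ be a birational contraction of projective $Z$-schemes, not an isomorphism, with $-D$ $f$-ample. Then $f$ extends uniquely to a $D$-step. The class $D^+$ is formally lc, and formally klt if $D$ is. Moreover, $f_*\cO_X(lD)=f^+_*\cO_{X^+}(lD^+)$ for sufficiently divisible $l\ge0$.
\end{proposition}

\begin{proof}
Let $M$ be the pushforward to $Y$ of a Cartier multiple of $D$, and let $\mathcal A=\bigoplus_{l\ge0}\cO_Y(lM)$. The only possible $X^+$ is $\Proj_Y\mathcal A$. The formation of $\mathcal A$ commutes with base change to $R_z$, because reflexive hulls do.

We first work over $R_z$. Choose an ample $L$ on $Y$ with $A=f^*L-D$ ample, and take a chamber decomposition for $D+tA=(1-t)D+tf^*L$. Since $f^*L$ is big, $t_j<1\le t_{j+1}$ for some $j$. On $X_j$ the pushforward of $f^*L$ is semi-ample and has the section ring of $L$. It defines a birational morphism $X_j\to Y_{R_z}$ for which the pushforward of $D$ is ample. (In the klt case, this model is already provided by \cite[\S\S21--22]{LM}.) By Lemma \ref{lem:neg} the morphism is small. Thus $\mathcal A\otimes R_z$ is of finite type, and its $\Proj$ is the normal scheme $X_j$.

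By faithful flatness, $\mathcal A$ is of finite type over $\cO_{Z,z}$. After replacing $M$ by a multiple, it is generated there in degree one. Cover $Y$ by finitely many affine open sets $\Spec B$, on each of which $\cO_Y(M)$ is isomorphic to a divisorial ideal $I$. Then $\cO_Y(lM)$ corresponds to the symbolic power $I^{(l)}$.

By Brodmann's theorem \cite{Bro}, the modules $B/I^l$ have only finitely many associated primes in total. The same is therefore true of their submodules $I^{(l)}/I^l$. None of the primes associated to these submodules lies over $\Spec\cO_{Z,z}$. Remove the closures of their images from $Z$. Over the remaining neighborhood of $z$ we have $I^{(l)}=I^l$ for all $l$. As $Z$ is quasi-compact, $\mathcal A$ is generated in degree one after $M$ is replaced by a further multiple.

Put $X^+=\Proj_Y\mathcal A$. Its normality, the smallness of $f^+$, and the equality of direct images can be checked over the rings $R_z$. There they follow from the above and Lemma \ref{lem:neg}. Each $\hat X^+_z$ is normal by descent from $R_z$. By Lemma \ref{lem:neg}, the pushforward of $\Delta_z$ makes it an lc (resp.\ klt) pair.
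\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $\lambda_{-1}=\infty$. Suppose that $X_i$ has been constructed, with $D_i$ formally lc and $D_i+tA_i$ ample for all $t<\lambda_{i-1}$ close to $\lambda_{i-1}$. Apply Proposition \ref{prop:rational} with one such class as $H$. It shows that $\lambda_i<\lambda_{i-1}$ is rational and that $D_i+\lambda_iA_i$ is semi-ample.

If $\lambda_i=0$, we stop. Otherwise this class defines a contraction $f$ that is not an isomorphism, and $-D_i$ is $f$-ample. If $f$ is not birational, we stop. If it is, Proposition \ref{prop:flip} gives $X_{i+1}$. The identity
\[
D+tA=(1-t/\lambda_i)D+(t/\lambda_i)(D+\lambda_iA)
\]
shows that $X_{i+1}$ satisfies the same assumptions. It also shows that the step preserves the section ring of $D+tA$ for $0\le t\le\lambda_i$. In particular, $X_i$ is the $\Proj$ of the section ring of $D+tA$ for $\lambda_i<t<\lambda_{i-1}$.

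Suppose the process is infinite, and let $\lambda=\lim\lambda_i$. Fix $z$ and a chamber decomposition for $D+tA$ over $R_z$. This class is big for $t>\lambda$, so $t_j\le\lambda<t_{j+1}$ for some $j$. Choose $i$ with $\lambda_{i-1}<t_{j+1}$. Then $(X_i)_{R_z}$ is the model of the $j$-th chamber. So $D_i+t_jA_i$ is semi-ample over a neighborhood $U$ of $z$, and $D_i+tA_i$ is ample over $U$ for $t_j<t<\lambda_{i-1}$. This interval contains $\lambda_i,\lambda_{i+1},\ldots$. Hence all steps from the $i$-th onward are isomorphisms over $U$. Finitely many such $U$ cover $Z$, a contradiction.

If $\lambda_m=0$, a multiple of $D$ has nonzero direct image, so $D$ is pseudoeffective. If we stop with a Mori fibration, then for $0<t<\lambda_m$ no positive multiple of $D+tA$ has nonzero direct image. So $D$ is not pseudoeffective.
\end{proof}

\part{Termination without scaling}\label{part:B}

\section{Termination over local rings of varieties}\label{sec:germ}

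The strategy of this section is Hashizume's \cite{Has}: one bounds the classes of extremal rays, inducts on the bases of Mori fibrations, and runs a program of bounded length backwards. The index bound is due to Han--Qi--Zhuang \cite{HQZ}. Finite-dimensional linear series are used in the same way in \cite[\S5]{HH}.

A \emph{linear series} on a variety $Y$ over $O$ is a nonzero finite-dimensional $k$-subspace $\Lambda\subseteq H^0(Y,\cO_Y(E))$, where $E$ is a Weil divisor. Let $\Lambda^l$ be the span of $l$-fold products. Let $\langle\Lambda\rangle$ be the set of effective divisors $\frac1l\prdiv(\sigma)$ with $l\ge1$ and $0\ne\sigma\in\Lambda^l$. This set is closed under rational convex combinations.

We call $\Lambda$ \emph{birational} if the ratios of its elements generate $k(Y)$. For rational $\eps>0$, we say that $Y$ is \emph{$(\Lambda,\eps)$-klt} if it is $\QQ$-factorial and $(Y,\eps G)$ is klt for all $G\in\langle\Lambda\rangle$. Linear series push forward under contracting maps.

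\begin{lemma}\label{lem:series}
Let $\Lambda$ be birational and let $n=\dim Y\ge1$.
\begin{enumerate}
\item Every prime divisor lies in the support of a member of $\langle\Lambda\rangle$.
\item For every linear series $\Lambda'$ there is $c>0$ such that each member of $\langle\Lambda'\rangle$ is at most $cG$ for some $G\in\langle\Lambda\rangle$.
\item If $Y$ is $(\Lambda,\eps)$-klt, every Weil divisor has Cartier index at most $(n/\eps)^n$ at each closed point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise restriction would embed $k(Y)$ in the function field of the divisor.

(ii) Let $\sigma'_0,\ldots,\sigma'_m$ be a basis of $\Lambda'$. Write $\sigma_i'/\sigma_0'=\sigma_i/\sigma_0$ with all $\sigma_i$ in one $\Lambda^e$. Each member of $\langle\Lambda'\rangle$ is then at most $eG+\prdiv(\sigma'_0)$ for some $G\in\langle\Lambda\rangle$. Apply (i) and convexity.

(iii) We have $\dim\Lambda^l\ge\binom{l+n}{n}$. Let $v$ be centered at a closed point, and let $c>0$ satisfy $c^n\vol(v)<1$. For large divisible $l$, counting conditions gives a nonzero $\sigma\in\Lambda^l$ with $v(\prdiv\sigma)\ge lc$. Hence $A(v)\ge\eps c$. It follows that $A(v)^n\vol(v)\ge\eps^n$, and Theorem \ref{thm:index} applies.
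\end{proof}

\begin{proposition}[cf.\ {\cite[Theorem 1.3]{Has}}]\label{prop:finite}
Let $\Lambda$ be a birational linear series on a variety $Y$ over $O$. Let $\cM$ be the set of birational models of $Y$ over $O$ that are isomorphic to $Y$ in codimension one and are $(\Lambda,\eps)$-klt. Then $\cM$ is finite.
\end{proposition}

\begin{proof}
We may assume $Y\in\cM$, and we identify the spaces $N^1$ of all members. We use induction on $n=\dim Y$, the case $n=0$ being trivial, and then on $\rho=\dim N^1$.

Choose prime divisors $P_1,\ldots,P_\rho$ that span $N^1$. Choose $G_0\in\langle\Lambda\rangle$ and $\eta>0$ with $\eta P_j\le\eps G_0$ for all $j$. Put
\[
D=K+\eps G_0,\qquad L_0=K,\qquad L_j=K+\eta P_j.
\]
All $K+\eps G$ with $G\in\langle\Lambda\rangle$ have class $D$. So an extremal $D$-step from a member of $\cM$ ends in a $(\Lambda,\eps)$-klt variety. In particular, $\cM$ is closed under $D$-flips. By Lemma \ref{lem:series}(iii), there is $N$ such that $ND$ and all $NL_j$ are Cartier on all members of $\cM$ and on the targets of all these steps.

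\smallskip
\noindent\textbf{Step 1.} \emph{Only finitely many rays in the dual of $N^1$ occur as $D$-negative extremal rays of members of $\cM$.}

Represent such a ray by the functional $\gamma(L)=(L\cdot C)/(D\cdot C)$, where $C$ is any curve in it. Put $q_j=\gamma(L_j)$. These numbers determine $\gamma$. By Theorem \ref{thm:length} we can choose $C$ with $-D\cdot C\le2n$. So $q_j$ has denominator at most $2nN$, and it suffices to bound $|q_j|$.

If $q_j>0$, apply Theorem \ref{thm:length} to $L_j$. Since $|D\cdot C|\ge1/N$, we get $q_j\le2nN$. Now let $q_j<0$.
\begin{itemize}
\item For a flipping ray, $L_j\equiv q_jD$ also on the flipped curves, where $D$ is positive. Theorem \ref{thm:length} for $L_j$ on the flipped side gives $|q_j|\le2nN$.
\item For a contraction $f$ of a divisor $P$, write $D=f^*f_*D+aP$, so that $a\ge1/N$. Then $L_j=f^*f_*L_j+q_jaP$. As the target pair is klt, $q_ja>-1$. Hence $|q_j|<N$.
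\item For a fibration this case does not occur. The effective divisor $D-L_j$ is nonnegative on the ray, so $q_j\ge1$.
\end{itemize}
Let $\cR$ be the resulting finite set of functionals.

\smallskip
Call a member of $\cM$ an \emph{end} if $D$ is nef on it, or if it has a $D$-negative extremal contraction that is divisorial or a fibration.

\smallskip
\noindent\textbf{Step 2.} \emph{There are finitely many ends.}

An end on which $D$ is nef is the ample model of classes arbitrarily close to $D$. Since $G_0$ is big, all classes near $D$ come from one polytope of klt boundaries on $Y$ with a fixed ample part. These data spread out over a neighborhood of $s$. By \cite[Corollary 1.1.5]{BCHM} they have finitely many ample models.

Now consider ends with contractions $f_i\colon Y_i\to Z_i$ that have the same functional $\gamma$, and that are all divisorial or all fibrations. The $Z_i$ are $\QQ$-factorial.

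In the divisorial case, the exceptional divisor of $f_2$ is negative on the curves contracted by $f_1$. So it is the exceptional divisor of $f_1$. The $Z_i$ are therefore isomorphic in codimension one. They are $(\Lambda,\eps)$-klt, so they are finite in number by induction on $\rho$.

In the fibration case, the pullback of an ample class on $Z_2$ lies in $\ker\gamma$, so it descends to $Z_1$. Thus $k(Z_2)\subseteq k(Z_1)$, and equality holds by symmetry. Prime divisors on $Z_i$ correspond bijectively to prime divisors on $Y_i$ with class in $\ker\gamma$. So the $Z_i$ are again isomorphic in codimension one. Fix a birational series $\Lambda_Z$ on $Z_1$, and apply Lemma \ref{lem:series}(ii) to its pullback. We obtain $\eps'>0$ such that $(Y_i,\eps'f_i^*G)$ is klt for all $i$ and all $G\in\langle\Lambda_Z\rangle$. Since $q_0\ge1$, the divisor $-K$ is $f_i$-ample. By Theorem \ref{thm:ambro}, each $Z_i$ is $(\Lambda_Z,\eps')$-klt. They are finite in number by induction on $n$.

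In both cases $Z_i$ determines $Y_i$. If $Z_1=Z_2$ and $H$ is sufficiently ample on it, then $f_i^*H-D$ is ample on both models.

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.}

On a member of $\cM$, choose an ample $H$ such that $D+H$ is nef and the numbers $\gamma(H)$, $\gamma\in\cR$, are distinct. Run the $D$-MMP with scaling of $H$ by extremal steps until an end appears.

A flip with functional $\gamma$ has scaling number $-1/\gamma(H)$, and these numbers do not increase. Two consecutive flips have different functionals, because the flipped curves span the opposite ray. So no functional occurs twice, and an end is reached after at most $|\cR|$ flips.

A flip is determined by its target and its functional, since these determine the flipped contraction. Each member of $\cM$ is thus determined by an end and a sequence of at most $|\cR|$ elements of $\cR$.
\end{proof}

\begin{corollary}\label{cor:germ}
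Let $(W,B)$ be a log smooth klt pair over $O$, and let $A$ be ample. Every $(K_W+B+A)$-MMP by extremal steps is finite.
\end{corollary}

\begin{proof}
Spread out $W$ and choose a smooth projective compactification with a very ample divisor $H$. The sections of $H$ form a birational series $\Lambda$ on $W$. All members of $\langle\Lambda\rangle$ have multiplicity at most $H^n$ at every point, where $n=\dim W$. So for some $\eps>0$, the class $A-\eps H$ is ample and $(W,B+\eps G)$ is klt for all $G\in\langle\Lambda\rangle$.

For each $G$, the given program is an MMP for the klt pair $(W,B+\eps G+A')$, where $A'\sim_\QQ A-\eps H$ is general. Hence all its models are $(\Lambda,\eps)$-klt. If it is infinite, it eventually consists of flips. No model recurs, by Lemma \ref{lem:neg}. This contradicts Proposition \ref{prop:finite}.
\end{proof}

\section{Termination over complete local rings}

The following lifting theorem needs no bigness.

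\begin{theorem}\label{thm:lift}
Let $(V,\Delta_V)$ be a connected log regular klt pair, projective over $T=\Spec k[[x]]$. There is a log smooth klt pair $(W,\Delta)$ over a local ring $O$ as in Setup \ref{setup} that restricts to $(V,\Delta_V)$ and has the following property. Every MMP of $(V,\Delta_V)$ by extremal steps, finite or infinite, is the restriction of such an MMP of $(W,\Delta)$.
\end{theorem}

\begin{proof}
The space $N^1(V/T)$ is finite-dimensional \cite[\S4]{LM}. Apply Lemma \ref{lem:popescu} with invertible sheaves that span it. Put $D=K_W+\Delta$. Let $V=V_0\rto V_1\rto\cdots$ be the given MMP, and suppose we have constructed $W=W_0\rto\cdots\rto W_i$ with $(W_i)_T=V_i$.

Nefness is tested on the common closed fiber. So $N^1(W_i/O)\to N^1(V_i/T)$ is injective, and a class is nef if and only if its image is. The pushforwards of the chosen sheaves span $N^1(V_i/T)$. They come from the $\QQ$-factorial variety $W_i$, by Theorem \ref{thm:transverse} and Lemma \ref{lem:restrict}(iii). Hence the map is an isomorphism, and it identifies the cones of curves.

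Let $f$ be the contraction of the ray on $W_i$ that corresponds to the next step on $V_i$. Let $L$ be the pullback under $f$ of an ample class. Then $L|_{V_i}$ is nef and vanishes exactly on the given ray, so it defines the given birational contraction of $V_i$. Thus $f$ is quasi-finite somewhere, and is birational. Let $W_i\rto W_{i+1}$ be the associated step.

For small $\delta>0$, this step is $(L+\delta D)$-non-positive, with ample pushforward. It is transverse by Theorem \ref{thm:transverse}, and $W_{i+1}$ is Cohen--Macaulay. By Lemma \ref{lem:restrict}(iii), the scheme $(W_{i+1})_T$ is the ample model of $(L+\delta D)|_{V_i}$. That ample model is $V_{i+1}$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $(X,B)$ be an integral klt pair, projective over $R$, and let $A$ be ample. Every MMP for $D=K_X+B+A$ is finite.
\end{corollary}

\begin{proof}
Take a log resolution $p\colon V\to X$ with an effective exceptional divisor $F$ such that $-F$ is $p$-ample. Using a general member $A_V$ of $p^*A-\delta F$ for small $\delta>0$, we find a klt snc boundary $\Delta_V=B_V+A_V$ with $B_V\ge0$ and $A_V$ ample, such that $K_V+\Delta_V\sim_\QQ p^*D+E$ for an effective exceptional $E$.

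Suppose that $X_i\to Y_i\leftarrow X_{i+1}$, $i\ge0$, is an infinite MMP. Run the MMP with scaling for $(V,\Delta_V)$ over $X$, then over $Y_0$, then over $Y_1$, and so on. Each of these programs is relative to a birational morphism. So each ends with a $\QQ$-factorial good minimal model \cite[\S21]{LM}.

The first output maps crepantly to $X$. The output over $Y_i$ maps crepantly to the relative ample model $X_{i+1}$. The program over $Y_i$ has at least one step, because $D_i$ is not nef over $Y_i$. We get an infinite MMP of $(V,\Delta_V)$ by extremal steps.

Lift it by Theorem \ref{thm:lift}. The extension of $A_V$ is ample on the closed fiber, and hence over $O$. This contradicts Corollary \ref{cor:germ}.
\end{proof}

\begin{lemma}\label{lem:length}
Theorem \ref{thm:length} holds for integral klt pairs $(X,B)$ projective over $R$.
\end{lemma}

\begin{proof}
Embed the target of $f$ in $\PP^M_T$. Embed $X$ in $\PP^N_T\times_T\PP^M_T$, with $f$ as the second projection. Take a log resolution $V\to X$ with a klt boundary $B_V$, such that $K_V+B_V$ is the pullback of $K_X+B$ plus an effective exceptional divisor. Apply Lemma \ref{lem:popescu} to this pair and the two morphisms.

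The resulting map $W\to\PP^N_O\times_O\PP^M_O$ is generically finite. By \cite{BCHM}, an MMP for $(W,B_W)$ over this product ends with a model that maps birationally to the relative ample model $(Y,B_Y)$, which is klt. By Theorem \ref{thm:transverse} and Lemma \ref{lem:restrict}, the scheme $Y_T$ is the ample model of $K_V+B_V+c\,\cO(1,1)$ for $c\gg0$. So $Y_T=X$, and $K_Y+B_Y$ restricts to $K_X+B$.

The morphism $Y\to\PP^M_O$ agrees with $f$ on the closed fiber. Hence it is not finite, and $-(K_Y+B_Y)$ is ample relative to it. Apply Theorem \ref{thm:length}.
\end{proof}

\section{Termination over a Noetherian base (Proof of Theorem B)}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Bertini's theorem over $\hat\cO_{Z,z}$ \cite[Corollary 10.4]{LM}, the sum of a formally klt class and an ample class is formally klt.

We first check that a step $X\xrightarrow{f}Y\xleftarrow{f^+}X^+$ preserves the hypothesis. Choose $L$ on $Y$ with $D^++f^{+*}L$ ample. For small $\eps>0$, the class
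\[
D_\eps=D-\eps(D+f^*L)=(D-A)+\bigl(A-\eps(D+f^*L)\bigr)
\]
is formally klt, and the diagram is a $D_\eps$-step. By Proposition \ref{prop:flip}, the class $D^+-\eps(D^++f^{+*}L)$ is formally klt, as required.

Now take a $D$-MMP and fix $z\in Z$. Over $R_z$, each step becomes a step or an isomorphism. By Corollary \ref{cor:local}, after discarding finitely many steps we may assume that all are isomorphisms over $R_z$. We rename the first remaining model $X$, and choose an ample $A$ on it with $D-A$ formally klt. Since $Z$ is quasi-compact, it suffices to find a neighborhood of $z$ over which all steps are isomorphisms.

We may assume $Z$ is affine. Let $d$ bound the dimensions of the fibers of $\pi$. Integral curves of $A$-degree at most $2d$ in geometric fibers have finitely many Hilbert polynomials. Let $\mathcal H$ be the union of the corresponding Hilbert schemes, which is projective over $Z$. Remove from $Z$ the images of those irreducible components of $\mathcal H$ that have no point over $z$. Call the remaining neighborhood $U$.

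Suppose that some step is not an isomorphism over $U$, and take the first such step. Its contraction $f$ is defined on $X_U$, and is not an isomorphism over some $u\in U$. Both $-D$ and $-(D-A)$ are $f$-ample. By Lemma \ref{lem:length} over $R_u$, it contracts a curve $C$ in the geometric fiber over $u$ with
\[
A\cdot C<-(D-A)\cdot C\le2d.
\]
Take an irreducible component of $\mathcal H$ through $[C]$. Its part over $U$ is irreducible and has a point over $z$.

Let $L$ be ample on the target of $f$. The degree of $f^*L$ is constant in this flat family of curves, and is zero on $C$. So it is zero on a one-dimensional subscheme of the geometric fiber over $z$. But $f$ is an isomorphism over $z$, so $f^*L$ is ample on that fiber. This is a contradiction.
\end{proof}

\part{Extensions to other categories}\label{part:C}

\section{Algebraic spaces, formal schemes, and analytic spaces}

We use the conventions of \cite[\S\S25--26]{LM}. For algebraic spaces and formal schemes, ``affinoid subdomain'' means an affine chart. A step is a diagram whose algebraization over each affinoid is, on each connected component, a step or an isomorphism. The MMP with scaling is specified by its outputs, which are locally the ample models of $D+(t-\eps)A$ for small $\eps>0$.

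\begin{proof}[Proof of Corollary \ref{cor:C}]
Put $D=K_X+\Delta$. Over an affinoid $U$, the space $X$ algebraizes to a projective $\cO(U)$-scheme $X_U$. The ring $\cO(U)$ is excellent and has a dualizing complex, and algebraization preserves discrepancies \cite[\S\S24--25]{LM}. So $D$ is formally lc on $X_U$ by Example \ref{ex:formal}(i).

For (1), apply Theorem \ref{thm:A} to the components of $X_U$. The outputs are the $\Proj$ of the section rings of the classes $D+tA$. For $U'\subseteq U$, the map $\cO(U)\to\cO(U')$ is flat \cite[\S26]{LM}. So the section rings, their $\Proj$, and the pseudoeffective threshold are compatible with restriction. The identifications commute with the birational maps from $X$, and therefore satisfy the cocycle condition. The outputs glue.

For (2), by \cite[Lemma 17.2]{LM} a positive multiple of $D$ on $X_U$ has the form $K_{X_U}+B+A$, with $(X_U,B)$ klt and $A$ ample. Apply Theorem \ref{thm:B}.

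Once the hypotheses of Theorems \ref{thm:A} and \ref{thm:B} are known on the charts, these arguments use only algebraization and flatness of the transition maps. Both are available for all Noetherian algebraic spaces and formal schemes. This proves the last assertion.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[AHK]{AHK} V. Alexeev, C. Hacon, and Y. Kawamata, \emph{Termination of (many) 4-dimensional log flips}, Invent. Math. \textbf{168} (2007).

\bibitem[Amb]{Amb} F. Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. \textbf{67} (2004).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Bro]{Bro} M. Brodmann, \emph{Asymptotic stability of $\operatorname{Ass}(M/I^nM)$}, Proc. Amer. Math. Soc. \textbf{74} (1979).

\bibitem[dFH]{dFH} T. de Fernex and C. Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. \textbf{651} (2011).

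\bibitem[EH]{EH} M. Enokizono and K. Hashizume, \emph{On termination of minimal model program for log canonical pairs on complex analytic spaces}, J. London Math. Soc. \textbf{113} (2026).

\bibitem[Has]{Has} K. Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679.

\bibitem[HH]{HH} Z. Hu and Z. Huang, \emph{Termination and finiteness of log canonical MMPs with an ample divisor in the boundary}, arXiv:2612.37599.

\bibitem[HJL]{HJL} Z. Hu, Y. Ji, and K. Liu, \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[HMX]{HMX} C. Hacon, J. McKernan, and C. Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[HQZ]{HQZ} J. Han, L. Qi, and Z. Zhuang, \emph{Boundedness in general type MMP}, arXiv:2506.20183.

\bibitem[Kaw]{Kaw} Y. Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991).

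\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[LM]{LM} S. Lyu and T. Murayama, \emph{The relative minimal model program for excellent algebraic spaces and analytic spaces in equal characteristic zero}, arXiv:2209.08732.

\bibitem[OAI]{OAI} OpenAI, \emph{Log abundance in characteristic zero}, preprint, 24 September 2026, github.com/openai/math.

\bibitem[Pop]{Pop} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986).

\bibitem[Tem]{Tem} M. Temkin, \emph{Functorial desingularization over $\mathbf Q$: boundaries and the embedded case}, Israel J. Math. \textbf{224} (2018).

\bibitem[XZ]{XZ} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Cambridge J. Math. \textbf{9} (2021).

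\end{thebibliography}

\end{document}
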